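\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GF}{\mathrm{GF}}

\begin{document}
\title{On the exact condition for linear time error correction of generalized LDPC codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $(c,d)$-regular ensemble of generalized LDPC (GLDPC) codes whose component code has minimum distance $d_0$. Bit flipping bounded distance decoding is known to correct a constant fraction of worst case errors in a typical binary code when $c\ge4$ and $d_0\ge3$, or $c=3$ and $d_0\ge5$.
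We introduce a deterministic linear time flipping decoder in which each check node casts several votes. Over any finite field, it corrects a constant fraction of worst case errors in a typical code whenever $(c-1)(d_0-1)>1$, and no decoder does so otherwise. The condition admits left degree two with Hamming component codes.
The proof shows that every GLDPC code whose graph has expansion $\delta>1/d_0$ can be decoded from a constant fraction of errors in linear time. This settles a conjecture of Cheng, Ouyang, Shangguan and Shen. The best previous general condition was $\delta>2/d_0$.
We also treat parallel decoding and spectral expander codes, and give numerical examples.
\end{abstract}

\section{Introduction} \label{sec:intro}
Generalized LDPC (GLDPC) codes are due to Tanner \cite{tanner}. They are obtained from Gallager's low-density parity-check (LDPC) codes \cite{gallager} by replacing each single parity check with a component code. We write $c$ and $d$ for the left and right degrees of the Tanner graph, $d_0$ for the minimum distance of the component code, and $N$ for the blocklength. The nominal rate falls as $c$ grows, so small left degrees are of particular interest. The codes of \cite{boutros,lentmaier} have $c=2$ and Hamming component codes.

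Our subject is the correction of worst case errors. We ask when a decoder running in time $O(N)$ can recover every codeword from every error pattern of weight up to a fixed positive fraction of $N$. This question has been studied both for a typical code in the regular ensemble and for every code whose graph has expansion $\delta$. The latter means that each set $\cS$ of variable nodes, up to some linear size, has at least $\delta c|\cS|$ neighbors. The two settings are linked, since a typical graph has expansion $\delta$ for any $\delta<1-1/c$.

For LDPC codes, Zyablov and Pinsker \cite{zyablov} treated typical codes with $c\ge5$, and Burshtein \cite{bur08} treated $c=4$. Sipser and Spielman \cite{sipser} proved that bit flipping succeeds for $\delta>3/4$. Feldman et al.\ \cite{feldman} proved that linear programming (LP) decoding succeeds, in polynomial time, for $\delta>2/3+1/(3c)$. Viderman \cite{vid_linear} gave a linear time decoder for $\delta>2/3-1/(6c)$ and showed that $\delta=1/2$ is insufficient. He asked in \cite{vid_lp} whether every $\delta>1/2$ suffices, even if polynomial time is allowed.

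For GLDPC codes, early results appear in \cite{zyablov09,chilappagari}. Barg and Mazumdar \cite{barg} analyzed an ensemble with $c=2$ and $d_0\ge5$, and noted that their decoder fails with single error correcting component codes. Our starting point is the work of Burshtein \cite{bur25} on parallel bit flipping bounded distance decoding. There each check node corrects up to $t<d_0/2$ errors, and a bit is flipped when it receives at least $c_1$ flip messages. By \cite[Theorem 1]{bur25}, this decoder corrects a constant fraction of worst case errors in a typical binary code if
\begin{equation}
c_1\ge2,\qquad (c-c_1+1)\frac{t}{t+1}>1 .
\label{eq:old}
\end{equation}
This covers $c\ge4$ with $d_0\ge3$, and $c=3$ with $d_0\ge5$. For non-binary codes, the case $c=4$ requires $d_0\ge5$ as well.

More is known for other decoders of binary codes. Improving on Dowling and Gao \cite{dowling}, Cheng, Ouyang, Shangguan and Shen \cite{cheng} proved that $\delta d_0>3$ suffices for linear time decoding. They showed that $\delta d_0>1$ is necessary and conjectured that it is sufficient. The strongest results we know of are those of Zhou and Guo \cite{zhou}, who require either $\delta d_0>2$ or $\delta>d_0/(2d_0-1)$. In the ensemble, these add $c=3$ with $d_0\in\{3,4\}$ and $c=2$ with $d_0\ge5$. None of the above results reaches $c=2$ with $d_0\in\{3,4\}$.

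In this work we prove the conjecture of \cite{cheng}, over any finite field. The case $d_0=2$ answers the question of \cite{vid_lp}. For the regular ensemble we obtain the condition
\begin{equation}
(c-1)(d_0-1)>1 ,
\label{eq:new}
\end{equation}
that is, $c\ge3$ and $d_0\ge2$, or $c=2$ and $d_0\ge3$. We show that no decoder can improve on \eqref{eq:new}. We also show that the decoder of \cite{bur25} cannot go beyond \eqref{eq:old} for binary codes with $d_0=2t+1$, so that a change of decoder is needed.

Our decoder is a local search for a penalized form of the decoding LP of \cite{fwk}. Approximate LP decoding in linear time was developed in \cite{bur09}, and quadratic penalties are used in the decoder of \cite{barman}. The analysis uses a dual witness built from matchings, an idea of \cite{feldman} that was simplified in \cite{vid_lp}. Bazzi and Audah \cite{bazzi} strengthened such witnesses by superposing them, on graphs where each one already certifies LP decoding. Applying expansion to a sequence of growing sets also resembles the spread boosting of \cite{glr}. We add two ingredients. First, for any $\delta d_0>1$, a few matchings telescope into a witness although no single one need provide it. Second, a witness of small Euclidean norm forces every local minimum of an integer potential to remove most of the errors.

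Section \ref{sec:background} defines the codes and recalls the expansion of a random graph. Section \ref{sec:main} describes the decoder and proves the main results. Section \ref{sec:ext} extends them in three directions, Section \ref{sec:num} evaluates the bounds numerically, and Section \ref{sec:conc} summarizes.

\section{Background} \label{sec:background}
\subsection{Regular GLDPC codes}
A $(c,d)$-regular Tanner graph has a set $\cV$ of $N$ variable nodes of degree $c$, a set $\cJ$ of $J=Nc/d$ check nodes of degree $d$, and an edge set $\cE$. Parallel edges are allowed. The endpoints of an edge $e$ are $i(e)\in\cV$ and $j(e)\in\cJ$. The sets of edges at $i$ and at $j$ are $\cE(i)$ and $\cE(j)$, and $\cN(\cS)$ is the set of neighbors of $\cS\subseteq\cV$.

The component code $\cC_0$ is a nonzero linear code over $\GF(q)$ with length $d$ and minimum distance $d_0$. At each check node $j$, its coordinates are identified with the edges in $\cE(j)$. For $\bv\in\GF(q)^N$, let $\bv|_j=(v_{i(e)})_{e\in\cE(j)}$. The GLDPC code consists of all $\bx$ with $\bx|_j\in\cC_0$ for every $j$. If $\cC_0$ has rate $R_0$, the code has rate at least $1-(1-R_0)c$.

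In the $(c,d)$-regular ensemble, the $Nc$ variable sockets are matched to the $Jd$ check sockets uniformly at random. A property holds for \emph{almost all} codes, or for a \emph{typical} code, if its probability tends to one as $N\to\infty$. All parameters other than $N$ are constants, and time is measured on a random access machine.

\subsection{Expansion of random graphs}
For $\alpha,\delta\in(0,1]$, a $(c,d)$-regular Tanner graph is a \emph{$(c,d,\alpha,\delta)$ expander} if $|\cN(\cS)|\ge\delta c|\cS|$ for all $\cS\subseteq\cV$ with $|\cS|\le\alpha N$. Let $h(x)=-x\log x-(1-x)\log(1-x)$, with natural logarithms, and put
\begin{equation}
f_\delta(\alpha)=\frac cd\,h(\delta d\alpha)+c\,\delta d\alpha\,h\!\left(\frac1{\delta d}\right)-(c-1)h(\alpha),
\qquad 0<\alpha\le\frac1{\delta d}.
\label{eq:f}
\end{equation}
The next lemma is standard (see \cite[Theorem 8.7]{ru}). We include its short proof.

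\begin{lemma} \label{lem:random}
Let $1/d<\delta<1-1/c$. Then $f_\delta$ has a smallest positive root $\alpha(\delta)$. For any $0<\alpha<\alpha(\delta)$, almost all graphs in the ensemble are $(c,d,\alpha,\delta)$ expanders.
\end{lemma}
\begin{proof}
Let $\kappa=(1-\delta)c-1>0$. Near zero, $f_\delta(x)=\kappa x\log x+O(x)$ is negative, while $f_\delta(1/(\delta d))=h(1/(\delta d))>0$. Hence $\alpha(\delta)$ exists and $f_\delta<0$ on $(0,\alpha(\delta))$.

If a set of $s\le\alpha N$ variable nodes fails to expand, its neighbors lie in a set of $m=\lfloor\delta cs\rfloor\le J$ check nodes. The probability that such a set exists is at most
\[
p_s=\binom Ns\binom Jm\binom{md}{cs}\Big/\binom{Nc}{cs}.
\]
We may assume $md\ge cs$, since otherwise $p_s=0$. As $m/J\le\delta ds/N\le1$,
\[
p_s\le\left(\frac{\mathrm eN}{s}\right)^s\mathrm e^m\left(\frac mJ\right)^{cs-m}
\le\left[C\left(\frac sN\right)^\kappa\right]^s
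\]
for a constant $C$. Choose $\tilde\alpha\in(0,\alpha)$ with $C\tilde\alpha^\kappa\le1/2$. For $s\le\tilde\alpha N$ we have $p_s\le2^{-s}$, and $p_s\to0$ for each fixed $s$. So these terms sum to $o(1)$. For $\tilde\alpha N<s\le\alpha N$, Stirling's formula gives $p_s\le\exp\{Nf_\delta(s/N)+o(N)\}$ uniformly in $s$. These terms are exponentially small, because $f_\delta$ has a negative maximum on $[\tilde\alpha,\alpha]$.
\end{proof}

\section{The worst case error correction of GLDPC codes in linear time} \label{sec:main}
The decoder has two positive integer parameters, $\lambda$ and $L$. Each variable node $i$ holds a value $v_i$. Each check node $j$ stores $L$ codewords $\bw_j^1,\ldots,\bw_j^L\in\cC_0$, with repetitions allowed. A stored codeword $\bw_j^l$ casts the vote $w_j^l(e)$ on each edge $e\in\cE(j)$, so every variable node receives $cL$ votes. The votes on $e$ are counted by the integer vector $\bn_e$ with entries
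\[
n_e(a)=\left|\left\{l: w_{j(e)}^l(e)=a\right\}\right|,\qquad a\in\GF(q).
\]
The decoder, given in Algorithm \ref{alg}, lowers the potential $\Phi=\lambda D+Q$, where
\begin{equation}
D=\sum_{i\in\cV}\sum_{e\in\cE(i)}\bigl(L-n_e(v_i)\bigr),
\qquad
Q=\sum_{i\in\cV}\ \sum_{\{e,e'\}\subseteq\cE(i)}\|\bn_e-\bn_{e'}\|^2 .
\label{eq:DQ}
\end{equation}
The norm is Euclidean, and the last sum is over unordered pairs. Thus $D$ counts the votes against the current values, and $Q$ measures the disagreement between check nodes that share a variable.

\begin{algorithm}
\caption{Multi-vote flipping decoding for GLDPC codes} \label{alg}
\begin{algorithmic}
\Require The received word $\bv\in\GF(q)^N$.
\State {\bf Initialization:} Each check node $j$ stores $L$ copies of a codeword of $\cC_0$ nearest to $\bv|_j$.
\Repeat
  \While{replacing a single $\bw_j^l$ by some codeword of $\cC_0$ strictly decreases $\Phi$} \Comment{Check phase}
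    \State Make one such replacement.
  \EndWhile
  \For{each $i\in\cV$ at which some symbol has more votes than $v_i$} \Comment{Variable phase}
    \State Flip $v_i$ to a symbol with the most votes at $i$.
  \EndFor
\Until{no variable was flipped in this iteration}
\State \Return $\bv$
\end{algorithmic}
\end{algorithm}

{\bf Notes:}
\begin{enumerate}
\item
The algorithm halts in time $O(N)$ on every input, by an argument of the kind used in \cite{sipser}. By \eqref{eq:DQ}, $\Phi$ is a sum of one non-negative integer for each variable node, and each of these is at most
\begin{equation}
C_1=\lambda cL+c^2L^2 .
\label{eq:C1}
\end{equation}
Every replacement and every flip lowers $\Phi$ by at least one, so there are at most $C_1N$ of them in total. Whether a node can act depends only on the nodes within distance two of it, and is decided in constant time. We keep one queue of check nodes and one of variable nodes to be examined, which initially contain all nodes. Each replacement or flip adds only a constant number of entries.
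\item
The order of the replacements is arbitrary. A replacement can be found by searching through $\cC_0$. In the absence of parallel edges, this amounts to soft decision decoding of $\cC_0$.
\item
When $Q=0$, the normalized counts $\bn_e/L$ form a pseudocodeword of the decoding LP \cite{fwk,vontobel}, and $D$ is proportional to its cost.
\end{enumerate}

For $\delta>1/d_0$, let $r(\delta)$ be the smallest positive integer $r$ with $(\delta d_0)^r>2$. Condition \eqref{eq:new} is equivalent to $1/d_0<1-1/c$. When it holds, we define
\begin{equation}
\alpha^*=\sup_{1/d_0<\delta<1-1/c}\ \frac{\alpha(\delta)}{(\delta d)^{r(\delta)-1}}>0 ,
\label{eq:alphastar}
\end{equation}
with $\alpha(\delta)$ as in Lemma \ref{lem:random}. We can now state the two main results.

\begin{theorem} \label{thm:ensemble}
Let the $(c,d)$-regular GLDPC ensemble over $\GF(q)$ have a component code with minimum distance $d_0$.
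\begin{enumerate}
\item If $(c-1)(d_0-1)>1$, then for every $\overline\alpha<\alpha^*$ there are constants $\lambda$ and $L$ such that, for almost all codes, Algorithm \ref{alg} corrects every pattern of at most $\overline\alpha N$ errors in every codeword in time $O(N)$.
\item If $(c-1)(d_0-1)\le1$, then with probability bounded away from zero as $N\to\infty$, the code has minimum distance at most $d_0$. Hence no decoder corrects a constant fraction of worst case errors in almost all codes.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{thm:expander}
Let a GLDPC code over $\GF(q)$ be defined by a $(c,d,\alpha,\delta)$ expander with $\delta d_0>1$, and let $r=r(\delta)$. Put $\rho=(\delta d_0)^{-r}<1/2$ and $A=r^2cd^{\,r-1}$, and choose
\begin{equation}
\lambda=\left\lceil\frac{4c}{1-2\rho}\right\rceil,
\qquad
L=\left\lceil\frac{4\lambda^2d^2A}{c^3}\right\rceil .
\label{eq:par}
\end{equation}
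Then Algorithm \ref{alg} corrects every pattern of at most $\lfloor\alpha N\rfloor/(\delta d)^{r-1}$ errors in every codeword in time $O(N)$.
\end{theorem}

The proofs rest on the following quantitative form of the dual witness of \cite{feldman}. It is used only in the analysis, and the decoder never computes it. Given edge weights $\omega_e\ge0$, we write
\begin{equation}
W_j=\sum_{e\in\cE(j)}\omega_e,\qquad g_e=d_0\,\omega_e-W_{j(e)} .
\label{eq:g}
\end{equation}

\begin{definition} \label{def:witness}
Non-negative weights $\omega$ are a \emph{$(\rho,A)$-witness} for a set $\cB\subseteq\cV$, with indicator function $\one_\cB$, if
\begin{equation}
\frac1c\sum_{e\in\cE(i)}g_e\ge\one_\cB(i)-\rho\quad\text{for all }i\in\cV,
\qquad\text{and}\qquad
\sum_{j\in\cJ}W_j^2\le A|\cB| .
\label{eq:witness}
\end{equation}
\end{definition}

We first construct witnesses, starting from a fractional version of Hall's theorem.

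\begin{lemma} \label{lem:hall}
In a $(c,d,\alpha,\delta)$ expander, let $u\in[0,1]^\cV$ satisfy $\sum_iu_i\le\lfloor\alpha N\rfloor$. Then there are weights $\omega_e\ge0$ with
\begin{equation}
\sum_{e\in\cE(i)}\omega_e=\delta c\,u_i\quad\text{for all }i\in\cV,
\qquad W_j\le1\quad\text{for all }j\in\cJ .
\label{eq:hall}
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $u=\one_\cS$. Join a source to each node of $\cS$ with capacity $\delta c$, direct the edges of the graph towards the check nodes with infinite capacity, and join each check node to a sink with capacity one. A finite cut that leaves exactly the part $\cS'$ of $\cS$ on the source side has capacity at least
\[
\delta c|\cS\setminus\cS'|+|\cN(\cS')|\ge\delta c|\cS| .
\]
By the max-flow min-cut theorem, some flow saturates all the source edges. Its values on $\cE$ satisfy \eqref{eq:hall}.

Since $\lfloor\alpha N\rfloor$ is an integer, the vertices of the polytope of admissible $u$ are the indicators of sets of size at most $\lfloor\alpha N\rfloor$. A general $u$ is a convex combination of these, and we take the same combination of their weights.
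\end{proof}

\begin{lemma} \label{lem:witness}
Under the assumptions of Theorem \ref{thm:expander}, every set $\cB$ of $k\le\lfloor\alpha N\rfloor/(\delta d)^{r-1}$ variable nodes has a $(\rho,A)$-witness.
\end{lemma}
\begin{proof}
Let $\sigma=\delta d_0$, so that $\delta d\ge\sigma>1$. We construct vectors $u^{(0)},\ldots,u^{(r)}\in[0,1]^\cV$ with
\begin{equation}
\sum_iu_i^{(s)}=(\delta d)^sk ,
\label{eq:mass}
\end{equation}
starting from $u^{(0)}=\one_\cB$. Let $s\le r-1$. The sum in \eqref{eq:mass} is then at most $\lfloor\alpha N\rfloor$, so Lemma \ref{lem:hall} provides weights $\omega^{(s)}$ for $u^{(s)}$. Define $W^{(s)}$ and $g^{(s)}$ from them by \eqref{eq:g}, and set
\[
u_i^{(s+1)}=\frac1c\sum_{e\in\cE(i)}W_{j(e)}^{(s)} .
\]
This lies in $[0,1]$ because $0\le W_j^{(s)}\le1$. Moreover,
\[
\sum_iu_i^{(s+1)}=\frac dc\sum_jW_j^{(s)}=\delta d\sum_iu_i^{(s)},
\]
which gives \eqref{eq:mass} for $s+1$. By \eqref{eq:g} and \eqref{eq:hall},
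\[
\frac1c\sum_{e\in\cE(i)}g_e^{(s)}=\sigma u_i^{(s)}-u_i^{(s+1)} .
\]
Now take $\omega=\sum_{s=0}^{r-1}\sigma^{-s-1}\omega^{(s)}$. Since $g$ is linear in $\omega$, the sum telescopes:
\[
\frac1c\sum_{e\in\cE(i)}g_e=u_i^{(0)}-\sigma^{-r}u_i^{(r)}\ge\one_\cB(i)-\rho .
\]
Finally, $W_j\le r$ and $\sum_jW_j\le\sum_{s=0}^{r-1}\delta c(\delta d)^sk\le rcd^{\,r-1}k$. Hence $\sum_jW_j^2\le Ak$.
\end{proof}

We turn to a single iteration of the decoder. Let $\bx$ be the transmitted codeword, let $\cB=\{i:v_i\ne x_i\}$ be the set of corrupt variables when the iteration begins, and let $k=|\cB|$. These are fixed during the check phase. We count the wrong votes by
\[
z_e=L-n_e(x_{i(e)}),\qquad Z=\sum_{e\in\cE}z_e,\qquad Z_\cB=\sum_{e:\,i(e)\in\cB}z_e .
\]
If each check node $j$ stored only $\bx|_j$, we would have $D=cLk$ and $Q=0$. We denote the excess of the potential over that state by
\[
\Psi=\Phi-\lambda cLk=\lambda(D-cLk)+Q .
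\]
Also, $\Delta_{j,l}$ denotes the change in $\Phi$ that would result from replacing $\bw_j^l$ alone by $\bx|_j$.

\begin{lemma} \label{lem:iteration}
Suppose that $\cB$ has a $(\rho,A)$-witness, where $0\le\rho<1/2$ and $A>0$, and let $\lambda$ and $L$ be given by \eqref{eq:par}. Then for any choice of stored codewords,
\begin{align}
\Psi&\ge4cZ-\tfrac14c^2Lk, \label{eq:lower}\\
\sum_{j,l}\Delta_{j,l}&\le2cZ-\Psi. \label{eq:descent}
\end{align}
Furthermore, at most $k/4$ variables are corrupt at the end of the iteration.
\end{lemma}
\begin{proof}
We begin with \eqref{eq:lower}. A stored codeword that differs from $\bx|_j$ on one edge differs from it on at least $d_0$ edges. Hence $d_0z_e\le\sum_{e'\in\cE(j(e))}z_{e'}$ for every $e$, and
\begin{equation}
\sum_eg_ez_e=\sum_e\omega_e\Bigl(d_0z_e-\sum_{e'\in\cE(j(e))}z_{e'}\Bigr)\le0 .
\label{eq:cone}
\end{equation}
Let $\bar z_i=\frac1c\sum_{e\in\cE(i)}z_e\ge0$. By \eqref{eq:witness} and \eqref{eq:cone},
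\begin{equation}
Z_\cB-\rho Z=\sum_ic\,\bar z_i\bigl(\one_\cB(i)-\rho\bigr)
\le\sum_eg_e\bar z_{i(e)}
\le\sum_eg_e\bigl(\bar z_{i(e)}-z_e\bigr).
\label{eq:cs}
\end{equation}
We bound the last sum by the Cauchy--Schwarz inequality. At a check node $j$ we have $\sum_{e\in\cE(j)}\omega_e^2\le W_j^2$, and so
\[
\sum_{e\in\cE(j)}g_e^2=d_0^2\sum_{e\in\cE(j)}\omega_e^2+(d-2d_0)W_j^2
\le\bigl((d_0-1)^2+d-1\bigr)W_j^2\le d^2W_j^2 .
\]
Thus $\sum_eg_e^2\le d^2Ak$. For $e,e'\in\cE(i)$, the difference $z_e-z_{e'}$ is an entry of $\bn_{e'}-\bn_e$, and so
\[
\sum_e\bigl(\bar z_{i(e)}-z_e\bigr)^2
=\frac1c\sum_i\sum_{\{e,e'\}\subseteq\cE(i)}(z_e-z_{e'})^2\le\frac Qc .
\]
With $M=d^2Ak/c$, inequality \eqref{eq:cs} therefore gives
\begin{equation}
Z_\cB-\rho Z\le\sqrt{MQ}.
\label{eq:spread}
\end{equation}
If $i(e)\notin\cB$, then $L-n_e(v_{i(e)})=z_e$. If $i(e)\in\cB$, then every vote for $v_{i(e)}$ is wrong, so $L-n_e(v_{i(e)})\ge L-z_e$. Summing over $e$ yields $D-cLk\ge Z-2Z_\cB$. Together with \eqref{eq:spread}, this gives
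\[
\Psi\ge\lambda(1-2\rho)Z-2\lambda\sqrt{MQ}+Q\ge\lambda(1-2\rho)Z-\lambda^2M .
\]
By \eqref{eq:par}, $\lambda(1-2\rho)\ge4c$ and $\lambda^2M\le c^2Lk/4$. This proves \eqref{eq:lower}.

To prove \eqref{eq:descent}, regard $D$ as an affine function and $Q$ as a quadratic form in $\bn=(\bn_e)_{e\in\cE}$. Let $Q(\cdot,\cdot)$ be the associated symmetric bilinear form. Let $\bn^*$ be the counts when every vote is correct, and let $\xi_{j,l}$ be the change in $\bn$ caused by replacing $\bw_j^l$ by $\bx|_j$. Each corrected vote changes two entries of $\bn$ by one, so
\[
\sum_{j,l}\xi_{j,l}=\bn^*-\bn,\qquad \sum_{j,l}\|\xi_{j,l}\|^2=2Z .
\]
We have $Q(\bn,\bn^*)=0$, since $\bn^*_e$ is the same on all the edges of a variable node. We also have $Q(\xi)\le c\|\xi\|^2$ for every $\xi$, by the identity
\[
\sum_{\{e,e'\}\subseteq\cE(i)}\|\xi_e-\xi_{e'}\|^2
=c\sum_{e\in\cE(i)}\|\xi_e\|^2-\Bigl\|\sum_{e\in\cE(i)}\xi_e\Bigr\|^2 .
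\]
Now $\Delta_{j,l}=\lambda\bigl(D(\bn+\xi_{j,l})-D(\bn)\bigr)+2Q(\bn,\xi_{j,l})+Q(\xi_{j,l})$. Summing,
\[
\sum_{j,l}\Delta_{j,l}
\le\lambda\bigl(D(\bn^*)-D(\bn)\bigr)-2Q(\bn)+2cZ
=-\Psi-Q(\bn)+2cZ ,
\]
and \eqref{eq:descent} follows because $Q\ge0$.

When the check phase ends, every $\Delta_{j,l}$ is non-negative. Then \eqref{eq:descent} gives $\Psi\le2cZ$, and \eqref{eq:lower} gives $Z\le cLk/8$. After the variable phase, each $v_i$ is a symbol with the most votes at $i$. If $v_i\ne x_i$, at least $cL/2$ of the votes at $i$ are wrong. The new number $k'$ of corrupt variables thus satisfies
\begin{equation}
k'\le\frac{2Z}{cL},
\label{eq:round}
\end{equation}
which is at most $k/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expander}]
By Lemmas \ref{lem:witness} and \ref{lem:iteration}, an iteration that starts with $k\le\lfloor\alpha N\rfloor/(\delta d)^{r-1}$ errors ends with at most $k/4$ errors. By induction, this applies to every iteration. The algorithm halts in time $O(N)$ by Note 1. Its last iteration flips no variable, so in that iteration $k\le k/4$, and hence $k=0$.
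\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ensemble}]
For the first part, choose $\delta\in(1/d_0,1-1/c)$ and $0<\alpha<\alpha(\delta)$ with $\overline\alpha<\alpha/(\delta d)^{r(\delta)-1}$. By Lemma \ref{lem:random}, almost all graphs are $(c,d,\alpha,\delta)$ expanders. For large $N$, the radius in Theorem \ref{thm:expander} exceeds $\overline\alpha N$.

The second part has three cases. If $c=1$, the code is a direct sum of copies of $\cC_0$. If $d_0=1$, then $\cC_0$ has a codeword supported on a single position $a$. With probability tending to $d^{-c}$, all the edges of the first variable node occupy position $a$ at their check nodes. That variable then supports a codeword of weight one.

In the remaining case $c=d_0=2$, take a codeword of $\cC_0$ with support $\{a,b\}$. The variable nodes define a uniformly random pairing of the $2N=Jd$ check sockets. Let $X$ count the pairs of check nodes whose $a$-sockets are paired with each other and whose $b$-sockets are paired with each other. Each such pair gives a codeword of weight two. We have
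\[
\mathbb EX=\binom J2\frac1{(2N-1)(2N-3)}\longrightarrow\mu=\frac1{2d^2}.
\]
Two distinct pairs with a common check node cannot both be counted, and the same computation for disjoint pairs gives $\mathbb E[X(X-1)]\to\mu^2$. Hence $\Pr\{X>0\}\ge(\mathbb EX)^2/\mathbb E[X^2]\to\mu/(1+\mu)>0$.
\end{proof}

{\bf Notes:}
\begin{enumerate}
\item The proof of Theorem \ref{thm:expander} uses only the minimum distance of $\cC_0$. The component codes may be nonlinear and may differ between check nodes.
\item For binary single parity checks, the numbers $-2g_e/c$ are feasible edge weights in the sense of \cite{feldman}. Lemma \ref{lem:witness} therefore also shows that LP decoding corrects a constant fraction of errors in $(c,d)$-regular LDPC codes for every $\delta>1/2$.
\end{enumerate}

Let us set these results beside the earlier ones. If $\delta d_0>2$, then $r=1$, and Theorem \ref{thm:expander} gives the radius $\alpha N$ that Zhou and Guo \cite[Theorem 1.1]{zhou} obtained for binary codes. The theorem continues to apply throughout $1<\delta d_0\le2$. It cannot be extended to $\delta d_0=1$, where there are expander codes with constant minimum distance \cite{vid_linear,cheng}.

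The next proposition shows that a sharper analysis of the decoder in \cite{bur25} could not give Theorem \ref{thm:ensemble}. In each iteration of that decoder, check node $j$ looks for a codeword within distance $t$ of $\bv|_j$. If it finds one, it sends a flip message on each edge where the two words differ. All bits with at least $c_1$ messages are then flipped.

\begin{proposition} \label{prop:bdd}
Let $c\ge2$, let $\cC_0$ be binary with $d_0=2t+1\ge3$, and let $c_1\in\{1,\ldots,c\}$ violate \eqref{eq:old}. With probability bounded away from zero as $N\to\infty$, there is a pattern of at most $ct+1$ errors that parallel bit flipping bounded distance decoding never corrects.
\end{proposition}
\begin{proof}
Let the zero word be transmitted. A check node with at most $t$ corrupt edges sends flip messages on exactly those edges. A check node with $t+1$ corrupt edges can reach a codeword only by adding $t$ ones. So it sends at most $t$ messages, and none on a corrupt edge. Also, with probability tending to one, the neighborhood of depth four of the first variable node $i$ is a tree. Condition \eqref{eq:old} fails in exactly three cases.

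\emph{Case $c_1=c$.} Corrupt $t+1$ neighbors of one check node adjacent to $i$. Every other check node sees at most one error. A corrupt variable receives $c-1$ messages and a correct one receives at most one, so nothing is flipped.

\emph{Case $t=1$ and $c_1=c-1\ge2$.} The number of pairs of parallel edges has first and second factorial moments tending to $\mu$ and $\mu^2$, where $\mu=(c-1)(d-1)/2$. The probability that some variable lies on two such pairs is $O(1/N)$. So with probability bounded away from zero, some variable has a double edge and $c-2$ single edges. Corrupt this variable alone. It receives $c-2$ messages and any other variable receives at most one, so nothing is flipped.

\emph{Case $c_1=1$.} Fix $\bw\in\cC_0$ of weight $2t+1$. With probability tending to $((2t+1)/d)^c$, all the edges of $i$ occupy positions in the support of $\bw$. At each check node adjacent to $i$, split the other $2t$ positions of this support into two halves. Let $\cS$ consist of the variables in the first halves, and $\cS'$ of those in the second halves. If $\{i\}\cup\cS$ is corrupt, these check nodes decode to $\bw$ and flip $\cS'$, while the other check nodes correct $\cS$. The corrupt set becomes $\{i\}\cup\cS'$, and by symmetry it alternates forever.
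\end{proof}

\section{Extensions} \label{sec:ext}
\subsection{Parallel decoding}
The check phase of Algorithm \ref{alg} is sequential, but it can be replaced by a constant number of parallel steps. Color the check nodes greedily, in advance, with $cd$ colors so that distinct check nodes with a common neighbor have different colors. A \emph{sweep} goes through the colors in turn. Each check node of the current color makes one replacement that lowers $\Phi$, if it has one. Simultaneous replacements affect the terms of different variable nodes in \eqref{eq:DQ}, so their effects on $\Phi$ add.

A \emph{parallel iteration} repeats the initialization with the current $\bv$, performs $T=4d^3C_1^2$ sweeps, and then runs the variable phase. Here $C_1$ is given by \eqref{eq:C1}.

\begin{theorem} \label{thm:parallel}
The error patterns in Theorem \ref{thm:expander}, and hence those in the first part of Theorem \ref{thm:ensemble}, are corrected by $\lfloor\log_2N\rfloor+1$ parallel iterations. This takes time $O(\log N)$ on $O(N)$ processors.
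\end{theorem}
\begin{proof}
It suffices to show that a parallel iteration turns $k$ errors into at most $k/2$. After the initialization, a variable contributes to $\Phi$ only if it is adjacent to $\cN(\cB)$. Hence $\Phi\le cdC_1k$. If $k=0$, nothing changes, so let $k>0$.

Suppose that a sweep begins with $\Psi>\frac34c^2Lk$. By \eqref{eq:lower} and \eqref{eq:descent},
\[
\sum_{j,l}\Delta_{j,l}\le\tfrac18c^2Lk-\tfrac12\Psi<-\tfrac14c^2Lk .
\]
Since $\Delta_{j,l}\ge-dC_1$, more than $c^2k/(4dC_1)$ check nodes have an improving replacement at that moment. Each of them either acts in its turn or shares a variable with a check node that acted earlier in the sweep. One replacement accounts for at most $cd$ of them, so the sweep lowers $\Phi$ by more than $ck/(4d^2C_1)$.

As $\Phi\ge0$, this cannot happen in all $T$ sweeps. Since $\Psi$ never increases, the sweeps end with $\Psi\le\frac34c^2Lk$. Then $Z\le cLk/4$ by \eqref{eq:lower}, and $k'\le k/2$ by \eqref{eq:round}.
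\end{proof}

\subsection{A radius that does not depend on the right degree}
For $\delta d_0\le2$, the radius in Theorem \ref{thm:expander} is smaller than $\alpha N$ by a power of $\delta d$. In part of this range a different witness avoids the loss. It enlarges the corrupt set in the way that the erasure finding procedure of \cite{vid_linear} enlarges its set of suspect bits.

\begin{theorem} \label{thm:radius}
Let a GLDPC code be defined by a $(c,d,\alpha,\delta)$ expander with $\delta d_0\le2<\delta(d_0+1)$, and let
\begin{equation}
0<\gamma<\frac{\delta(d_0+1)-2}{\delta d_0-1}.
\label{eq:gamma}
\end{equation}
For suitable constants $\lambda$ and $L$, Algorithm \ref{alg} corrects every pattern of fewer than $\gamma\lfloor\alpha N\rfloor$ errors in time $O(N)$.
\end{theorem}
\begin{proof}
Let $\sigma=\delta d_0$. By \eqref{eq:gamma}, we can choose $\beta$ with $1-\delta<\beta<\sigma-1$ and $\gamma\le1-(1-\delta)/\beta$. Let $|\cB|=k<\gamma\lfloor\alpha N\rfloor$. Start from $\cS=\cB$. As long as some variable outside $\cS$ has more than $\beta c$ edges into $\cN(\cS)$, add one such variable to $\cS$.

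We claim that $|\cS|\le k/\gamma$ throughout. This is true initially. If it is true before an addition, then $|\cS|\le\lfloor\alpha N\rfloor$ after it. Each added variable brings fewer than $(1-\beta)c$ new neighbors, so expansion gives
\[
\delta c|\cS|\le|\cN(\cS)|\le ck+(1-\beta)c\,(|\cS|-k).
\]
Hence $|\cS|\le\beta k/(\beta+\delta-1)\le k/\gamma$, as claimed.

Apply Lemma \ref{lem:hall} to the indicator of the final set $\cS$, and divide the weights by $\tau=\sigma-1+\beta$. Then $W_j\le1/\tau$ on $\cN(\cS)$ and $W_j=0$ elsewhere. Put $\rho=\beta/\tau<1/2$. The average $\frac1c\sum_{e\in\cE(i)}g_e$ is at least $(\sigma-1)/\tau=1-\rho$ for $i\in\cS$, and at least $-\beta/\tau=-\rho$ for $i\notin\cS$. Also $\sum_jW_j^2\le\delta c|\cS|/\tau^2\le Ak$ with $A=c/(\gamma\tau^2)$. So $\cB$ has a $(\rho,A)$-witness. We choose $\lambda$ and $L$ by \eqref{eq:par} and conclude as in the proof of Theorem \ref{thm:expander}.
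\end{proof}

For $d_0=2$, the bound in \eqref{eq:gamma} is the factor $(3\delta-2)/(2\delta-1)$ of \cite{feldman,vid_linear}. For general $d_0$, the erasure based decoder of \cite{zhou} has the factor $(\delta(2d_0-1)-d_0)/(\delta d_0-1)$. The bound in \eqref{eq:gamma} exceeds it by $(d_0-2)(1-\delta)/(\delta d_0-1)$.

\subsection{Spectral expander codes}
Let $H$ be a $d$-regular graph on $J$ vertices whose second largest adjacency eigenvalue is at most $\nu$, where $\nu\ge1$. Placing variables on the $N=dJ/2$ edges and check nodes on the vertices gives a GLDPC code with $c=2$. The eigenvalue bound of \cite{sipser} guarantees a linear minimum distance when $d_0>\nu$. The decoding guarantees of \cite{zemor,roth} need at least $d_0>2\nu$.

Theorem \ref{thm:expander} closes this gap. If $|\cS|\le\alpha N$, then $m=|\cN(\cS)|\le2\alpha N=\alpha dJ$. Splitting the indicator of $\cN(\cS)$ into a constant vector and a vector orthogonal to it bounds the number of edges of $H$ inside $\cN(\cS)$, and gives
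\[
2|\cS|\le\frac{dm^2}{J}+\nu m\le(\alpha d^2+\nu)\,m .
\]
So the Tanner graph is a $(2,d,\alpha,\delta)$ expander with $\delta=1/(\nu+\alpha d^2)$. If $d_0>\nu$ and $0<\alpha<(d_0-\nu)/d^2$, then $\delta d_0>1$. Thus $d_0>\nu$ suffices for correcting a constant fraction of worst case errors in linear time.

\section{Numerical Examples} \label{sec:num}
A single evaluation of \eqref{eq:f} gives a lower bound on $\alpha(\delta)$. Indeed, $(h(x)/x)'=x^{-2}\log(1-x)$, which implies
\[
\alpha\,\frac{\mathrm d}{\mathrm d\alpha}\frac{f_\delta(\alpha)}{\alpha}\ge c-1-\frac{c\delta}{1-\delta d\alpha}.
\]
So $f_\delta(\alpha)/\alpha$ is increasing while $\delta d\alpha<1-c\delta/(c-1)$, and in this range $f_\delta(\alpha)<0$ implies $\alpha(\delta)>\alpha$. All the points used below lie in this range.

\begin{example} \label{ex:rs}
Take the $(4,30)$-regular ensemble with the Reed--Solomon component code RS$(30,24)$, for which $d_0=7$. The fraction of worst case errors guaranteed in \cite[Example 2]{bur25} is $0.0001$. With $\delta=0.29$ we have $r=1$ and $f_\delta(0.01)\approx-0.0045$. Hence $\alpha^*>0.01$, which is $100$ times as large.
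\end{example}

\begin{example} \label{ex:rs2}
For the $(4,40)$-regular ensemble with RS$(40,32)$ we have $d_0=9$, and \cite[Example 3]{bur25} guarantees the fraction $0.00026$. With $\delta=0.225$ we have $r=1$ and $f_\delta(0.017)\approx-0.0021$. Hence $\alpha^*>0.017$, which is about $65$ times as large.
\end{example}

In Examples \ref{ex:rs} and \ref{ex:rs2} we have $\delta d_0>2$, so \cite{zhou} would give the same fractions for binary component codes with these lengths and distances. The last example is outside the range of all the earlier results discussed in Section \ref{sec:intro}.

\begin{example} \label{ex:hamming}
Take the $(2,15)$-regular ensemble with the $(15,11)$ Hamming component code. Its codes have rate at least $7/15$. With $\delta=0.4$ we have $\delta d_0=1.2$, $r=4$ and $\delta d=6$. At $\alpha=6\times10^{-9}$ we find $f_\delta(\alpha)/\alpha\approx-0.013$. Hence $\alpha^*>\alpha/6^3>2.7\times10^{-11}$. This value is of asymptotic interest only.
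\end{example}

\section{Conclusion} \label{sec:conc}
A typical $(c,d)$-regular GLDPC code can be decoded from a constant fraction of worst case errors in linear time if and only if $(c-1)(d_0-1)>1$. For a code on a given expander, $\delta d_0>1$ is sufficient, as conjectured in \cite{cheng}. One deterministic decoder achieves both results over every finite field, and it has a parallel version that runs in logarithmic time.

The conditions are exact, but we have not optimized the constants. The value of $L$ in \eqref{eq:par} is large, so the decoder analyzed here costs far more per symbol than bit flipping. We do not claim that $\alpha^*$ exceeds the fraction in \cite{bur25} for every ensemble to which both results apply. It would be interesting to construct witnesses directly on the random graph, which might improve Example \ref{ex:hamming} substantially. It also remains open whether the factor $(\delta d)^{r-1}$ can be replaced by one independent of $d$ for all $\delta>1/d_0$.

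\begin{thebibliography}{99}
\bibitem{tanner} R. M. Tanner, ``A recursive approach to low complexity codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, 1981.
\bibitem{gallager} R. G. Gallager, \emph{Low-Density Parity-Check Codes}. MIT Press, 1963.
\bibitem{boutros} J. Boutros, O. Pothier, and G. Z\'emor, ``Generalized low density (Tanner) codes,'' in \emph{Proc. IEEE ICC}, 1999.
\bibitem{lentmaier} M. Lentmaier and K. Sh. Zigangirov, ``On generalized low-density parity-check codes based on Hamming component codes,'' \emph{IEEE Commun. Lett.}, vol. 3, 1999.
\bibitem{zyablov} V. V. Zyablov and M. S. Pinsker, ``Estimation of the error-correction complexity for Gallager low-density codes,'' \emph{Probl. Inf. Transm.}, vol. 11, 1975.
\bibitem{bur08} D. Burshtein, ``On the error correction of regular LDPC codes using the flipping algorithm,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{sipser} M. Sipser and D. A. Spielman, ``Expander codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, 1996.
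\bibitem{feldman} J. Feldman, T. Malkin, R. A. Servedio, C. Stein, and M. J. Wainwright, ``LP decoding corrects a constant fraction of errors,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.
\bibitem{vid_linear} M. Viderman, ``Linear-time decoding of regular expander codes,'' \emph{ACM Trans. Comput. Theory}, vol. 5, 2013.
\bibitem{vid_lp} M. Viderman, ``LP decoding of expander codes: a simpler proof,'' arXiv:1206.2568, 2012.
\bibitem{zyablov09} V. V. Zyablov, R. Johannesson, and M. Lon\v{c}ar, ``Low-complexity error correction of Hamming-code-based LDPC codes,'' \emph{Probl. Inf. Transm.}, vol. 45, 2009.
\bibitem{chilappagari} S. K. Chilappagari, D. V. Nguyen, B. Vasi\'c, and M. W. Marcellin, ``On trapping sets and guaranteed error correction capability of LDPC codes and GLDPC codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
\bibitem{barg} A. Barg and A. Mazumdar, ``On the number of errors correctable with codes on graphs,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
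\bibitem{bur25} D. Burshtein, ``On the error correction of iterative bounded distance decoding of generalized LDPC codes,'' arXiv:2507.12073, 2025.
\bibitem{dowling} M. Dowling and S. Gao, ``Fast decoding of expander codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.
\bibitem{cheng} K. Cheng, M. Ouyang, C. Shangguan, and Y. Shen, ``When can an expander code correct $\Omega(n)$ errors in $O(n)$ time?'' in \emph{Proc. APPROX/RANDOM}, 2024; arXiv:2312.16087.
\bibitem{zhou} Z. Zhou and Z. Guo, ``Improved decoding of Tanner codes,'' in \emph{Proc. IEEE ISIT}, 2025; extended version, arXiv:2501.12293.
\bibitem{fwk} J. Feldman, M. J. Wainwright, and D. R. Karger, ``Using linear programming to decode binary linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
\bibitem{bur09} D. Burshtein, ``Iterative approximate linear programming decoding of LDPC codes with linear complexity,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
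\bibitem{barman} S. Barman, X. Liu, S. C. Draper, and B. Recht, ``Decomposition methods for large scale LP decoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{bazzi} L. Bazzi and H. Audah, ``Impact of redundant checks on the LP decoding thresholds of LDPC codes,'' arXiv:1411.7554, 2014.
\bibitem{glr} V. Guruswami, J. R. Lee, and A. Razborov, ``Almost Euclidean subspaces of $\ell_1^N$ via expander codes,'' \emph{Combinatorica}, vol. 30, 2010.
\bibitem{ru} T. Richardson and R. Urbanke, \emph{Modern Coding Theory}. Cambridge University Press, 2008.
\bibitem{vontobel} P. O. Vontobel and R. Koetter, ``Graph-cover decoding and finite-length analysis of message-passing iterative decoding of LDPC codes,'' arXiv:cs/0512078, 2005.
\bibitem{zemor} G. Z\'emor, ``On expander codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 47, 2001.
\bibitem{roth} R. M. Roth and V. Skachek, ``Improved nearly-MDS expander codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.
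\end{thebibliography}

\end{document}
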